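\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ez}{\epsilon}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Korn inequality from Poincar\'e inequality by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
{\bf Abstract.} Jiang and Kauranen proved that, on any bounded domain, a weighted
Poincar\'e inequality implies a weighted Korn inequality. We give a short proof
which uses only the Calder\'on--Zygmund inequality in $\rn$, a mollifier and
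Fubini's theorem. We also derive the applications to $s$-John and quasihyperbolic
domains, and show that one endpoint case stated for $s$-John domains has to be excluded.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain and let $1<p<\infty$.
The strain of a vector field $\bv=(v_1,\dots,v_n)$ is the matrix $\ez(\bv)$ with
entries $\ez_{ij}=\frac12(\partial_jv_i+\partial_iv_j)$. The second Korn inequality,
$$\int_\Omega|D\bv|^p\,dx\le C\Big\{\int_\Omega|\ez(\bv)|^p\,dx+\int_\Omega|\bv|^p\,dx\Big\},$$
bounds the whole gradient by the strain and a term of lower order. It holds on Lipschitz domains
and, by a theorem of Acosta, Dur\'an and Muschietti \cite{adm}, on John domains. On rougher domains
it may fail, and one inserts powers of $\rho(x):=\dist(x,\partial\Omega)$ as weights; see \cite{adl}
for H\"older domains.

The main theorem of Jiang and Kauranen \cite[Theorem 2.1]{jk} says that a weighted Poincar\'e
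inequality alone yields the corresponding Korn inequality. Following \cite{dmrt}, their proof solves the
divergence equation by duality, decomposes the datum over Whitney cubes, solves the equation again on each cube,
and dualizes once more. A related decomposition is used in \cite{lo}.

A more direct scheme goes back to Kondratiev and Oleinik \cite{ko}: approximate $D\bv$ by a
function whose gradient is controlled by $\ez(\bv)/\rho$, and apply the Poincar\'e inequality to that function.
The closest account known to us is in Conti's notes \cite[Section 2]{c}. There the unweighted inequality is obtained
from the Calder\'on--Zygmund inequality by a harmonic replacement, an estimate for $\bv$ modulo affine maps on cubes,
interior estimates for harmonic functions, and a Whitney covering. The harmonic replacement is global and is not
controlled for general powers of $\rho$. To admit weights, one can first prove the Korn inequality on cubes and then glue the
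local constants with a Whitney partition of unity; for this method see \cite{cz}, \cite[Lemma 3.2]{c} and \cite{hr}.

We keep the scheme but need none of these intermediate steps. The approximating function is
$D\bv$ mollified at radius $t\rho(x)$. For a \emph{constant} radius the required estimates are
convolution inequalities, and an average over $t$ reduces the variable radius to constant ones.
Thus no covering, partition of unity, duality or Korn inequality on a model domain enters the proof.
Mollifiers of variable radius (see \cite{b}) and the truncated fundamental solution used below are classical devices;
we have not seen them combined in this way.

Section 2 contains the complete proof of the main theorem. In Section 3 we deduce the Korn inequalities
of \cite{jk} on $s$-John and quasihyperbolic domains. Section 4 shows that the one case of
\cite[Theorem 3.2]{jk} which we leave out is false in general. We do not revisit the converse implication
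or the sharpness examples of \cite{jk}.

The letters $C$ and $c$ stand for positive constants which may depend on the domain and the exponents, but not on the
functions, points or radii involved.

\section{From Poincar\'e inequality to Korn inequality}

Let $a\ge0$ and $b\in\rr$. We write $L^p(\Omega,\rho^a)$ for the Lebesgue space of the measure $\rho^a\,dx$,
and $u_{\Omega,a}$ for the mean of $u$ in this measure. The space $W^{1,p}(\Omega,\rho^a)$ consists of the functions
which belong to $L^p(\Omega,\rho^a)$ together with their weak gradients. Our hypothesis is that
$$\int_\Omega|u-u_{\Omega,a}|^p\rho^a\,dx\le C\int_\Omega|\nabla u|^p\rho^b\,dx\leqno(P_{p,a,b})$$
for all $u\in L^p(\Omega,\rho^a)$ with $\nabla u\in L^p(\Omega,\rho^b)$.

\begin{thm}[\cite{jk}]\label{main}
Let $1<p<\infty$, $a\ge0$ and $b\in\rr$, and let $\Omega\subset\rn$ be a bounded domain satisfying $(P_{p,a,b})$.
For each cube $Q\subset\subset\Omega$ there is a constant $C$ such that all $\bv\in W^{1,p}(\Omega,\rho^a)^n$ satisfy
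\begin{equation}\label{korn}
\int_\Omega|D\bv|^p\rho^a\,dx\le C\Big\{\int_\Omega|\ez(\bv)|^p\rho^{b-p}\,dx+\int_Q|D\bv|^p\rho^a\,dx\Big\}.
\end{equation}
The same holds with $|\bv|$ in place of $|D\bv|$ in the last integral. In particular,
$$\int_\Omega|D\bv|^p\rho^a\,dx\le C\Big\{\int_\Omega|\ez(\bv)|^p\rho^{b-p}\,dx+\int_\Omega|\bv|^p\rho^a\,dx\Big\}.
\leqno(K_{p,a,b-p})$$
\end{thm}

The only result we quote is the Calder\'on--Zygmund inequality \cite[Chapter III, \S1.3]{st}:
\begin{equation}\label{cz}
\|\partial_k\partial_lw\|_{L^p(\rn)}\le C(n,p)\|\Delta w\|_{L^p(\rn)},\qquad w\in C_c^\infty(\rn).
\end{equation}
By mollification it extends to compactly supported $w\in L^1(\rn)$ with $\Delta w\in L^p(\rn)$.

Multiply the fundamental solution of $\Delta$ by a function in $C_c^\infty(B(0,1))$ which equals $1$ near the origin,
and call the product $K$. Then $\Delta K=\delta_0-\phi$ for some $\phi\in C_c^\infty(B(0,1))$.
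With the notation $\psi_r(x):=r^{-n}\psi(x/r)$, this gives
\begin{equation}\label{par}
\Delta(r^2K_r)=\delta_0-\phi_r,\qquad r>0.
\end{equation}

\begin{lem}\label{layer}
Let $f,G_{kl}\in L^p_{\rm loc}(\Omega)$ satisfy $\partial_kf=\sum_l\partial_lG_{kl}$ in the sense of distributions,
for $1\le k\le n$. Define the smooth function $U(x,r):=(\phi_r*f)(x)$ for $0<r<\rho(x)$. Then, for every $r>0$,
\begin{equation}\label{fixed}
\int_{\{2r<\rho<3r\}}\big(|f(x)-U(x,r)|^p+r^p|\nabla_{x,r}U(x,r)|^p\big)\,dx\le C\int_{\{r<\rho<4r\}}|G|^p\,dx.
\end{equation}
\end{lem}

\begin{proof}
Let $E:=\{x\in\Omega:2r<\rho(x)<3r\}$. Let $g$ equal $G$ on $\{x\in\Omega:r<\rho(x)<4r\}$ and zero elsewhere in $\rn$.
All kernels below are supported in $B(0,r)$, so on $E$ we may replace $G$ by $g$ in the convolutions.

By \eqref{par} and $\Delta f=\sum_{k,l}\partial_k\partial_lG_{kl}$, we have on $E$
$$f-U(\cdot,r)=r^2K_r*\Delta f=\sum_{k,l}\partial_k\partial_lw_{kl},\qquad w_{kl}:=r^2K_r*g_{kl}.$$
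Each $w_{kl}$ has compact support, and $\Delta w_{kl}=g_{kl}-\phi_r*g_{kl}$ has $L^p$ norm at most $C\|g\|_{L^p}$.
So \eqref{cz} bounds the first term in \eqref{fixed}.

For the second term, the identity $\partial_r\phi_r=-\sum_k\partial_k[(x_k\phi)_r]$ gives
$$\partial_{x_k}U=\phi_r*\partial_kf,\qquad \partial_rU=-\sum_k(x_k\phi)_r*\partial_kf.$$
For $\psi=\phi$ or $\psi=x_k\phi$ we have $r\,\psi_r*\partial_kf=\sum_l(\partial_l\psi)_r*g_{kl}$ on $E$.
By Young's inequality, the $L^p$ norm of this sum is at most $C\|g\|_{L^p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $I:=\int_\Omega|\ez(\bv)|^p\rho^{b-p}\,dx$ is finite. Fix an entry $f=\partial_jv_i$ of $D\bv$.
The classical identity
$$\partial_kf=\partial_j\ez_{ik}+\partial_k\ez_{ij}-\partial_i\ez_{jk}$$
shows that Lemma \ref{layer} applies with $|G|\le C|\ez(\bv)|$. For $\frac13<t<\frac12$ put
$$F_t(x):=U(x,t\rho(x)).$$
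Since $\rho$ is $1$-Lipschitz, $F_t$ is locally Lipschitz and $|\nabla F_t(x)|\le2|(\nabla_{x,r}U)(x,t\rho(x))|$ almost everywhere.

Multiply \eqref{fixed} by $r^{b-p-1}$ and integrate over $r>0$, taking the $r$-integral first.
On the right, $r$ runs over $(\rho(x)/4,\rho(x))$, and the result is at most $CI$.
On the left, $r$ runs over $(\rho(x)/3,\rho(x)/2)$, and we substitute $r=t\rho(x)$. This gives
$$\int_{1/3}^{1/2}\int_\Omega\big(|f-F_t|^p\rho^{b-p}+|\nabla F_t|^p\rho^b\big)\,dx\,dt\le CI.$$
Fix a $t$ for which the inner integral is at most $6CI$, and write $F:=F_t$.

Next observe that $\rho^a\le C\rho^{b-p}$. Indeed, fix a nonzero $\eta\in C_c^\infty(B(0,1))$, and for $y\in\Omega$
apply $(P_{p,a,b})$ to $\eta((\cdot-y)/r)$ with $r=\rho(y)/2$. On $B(y,r)$ we have $r<\rho<3r$, and $\eta$ has positive distance from
the constants in $L^p(B(0,1))$. Hence $r^{n+a}\le Cr^{n+b-p}$, as claimed.

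Consequently $f-F$, and with it $F$, belongs to $L^p(\Omega,\rho^a)$. Applying $(P_{p,a,b})$ to $F$, with $A:=F_{\Omega,a}$, we get
\begin{equation}\label{osc}
\int_\Omega|f-A|^p\rho^a\,dx\le C\int_\Omega|f-F|^p\rho^{b-p}\,dx+C\int_\Omega|\nabla F|^p\rho^b\,dx\le CI.
\end{equation}
Finally, fix $\psi\in C_c^\infty(Q)$ with $\int\psi\,dx=1$. Then
$$A=\int_Q(A-f)\psi\,dx+\int_Qf\psi\,dx,\qquad \int_Qf\psi\,dx=-\int_Qv_i\,\partial_j\psi\,dx.$$
As $\rho^a$ is bounded below on $Q$, H\"older's inequality and \eqref{osc} give
$$|A|^p\le CI+C\min\Big\{\int_Q|D\bv|^p\rho^a\,dx,\ \int_Q|\bv|^p\rho^a\,dx\Big\}.$$
Since $\int_\Omega\rho^a\,dx<\infty$, this and \eqref{osc} prove both assertions.
\end{proof}

\begin{rem}
For $p=2$, inequality \eqref{cz} follows from two integrations by parts, so the proof is then entirely elementary.
For general $p$ some input of this kind is to be expected, because the Korn inequality fails at $p=1$; see \cite[Section 4]{c}.
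\end{rem}

\section{Korn inequality on two classes of domains}

To apply Theorem \ref{main} one has to verify $(P_{p,a,b})$. The next lemma does so for both classes considered in \cite{jk}.
It is a form of the usual argument with chains and shadows of Whitney cubes; compare \cite{ss,hk,km,kot}.
In this section $1<p<\infty$, $a\ge0$, $b\in\rr$ and $\alpha:=a/(p-1)$.

\begin{lem}\label{chain}
Let $0<\lambda\le1$ and $m:=(\lambda n-n-b+1)/(p-1)$. Suppose that every point $x$ of a bounded domain $\Omega$ is joined to a
fixed $x_0\in\Omega$ by a rectifiable curve $\gamma_x\subset\Omega$ such that
$${\rm(i)}\ \ |x-y|\le C\rho(y)^\lambda\ \text{ for all }y\in\gamma_x,\qquad
{\rm(ii)}\ \ \int_{\gamma_x}\rho(y)^m\,|dy|\le C\rho(x)^{-\alpha}.$$
Then $(P_{p,a,b})$ holds.
\end{lem}

\begin{proof}
Take a Whitney decomposition of $\Omega$ into closed cubes $Q$ with centers $x_Q$ and sides $\ell(Q)$ \cite[Chapter VI]{st}.
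The cubes $Q^*:=\frac98Q$ have bounded overlap, and $\rho$ is comparable to $\ell(Q)$ on $Q^*$.
Fix a Whitney cube $Q_0\ni x_0$. Let $A$ be the Lebesgue mean of $u$ on $Q_0^*$, and put $e_R:=\int_{R^*}|\nabla u|^p\rho^b\,dx$.

Let $P(Q)$ be the family of Whitney cubes meeting $\gamma_{x_Q}$. It contains a chain of distinct, consecutively touching
cubes from $Q$ to $Q_0$. The Poincar\'e inequality on the enlarged cubes of this chain, followed by H\"older's inequality, gives
\begin{align*}
\frac1{|Q|}\int_Q|u-A|^p\,dx&\le C\Big(\sum_{R\in P(Q)}\ell(R)^{1-\frac{n+b}p}e_R^{1/p}\Big)^p\\
&\le C\Big(\sum_{R\in P(Q)}\ell(R)^{m+1}\Big)^{p-1}\sum_{R\in P(Q)}\ell(R)^{-\lambda n}e_R.
\end{align*}
If $R\in P(Q)$ and $x_0\notin R^*$, the curve has length at least $\ell(R)/16$ inside $R^*$. Only finitely many
cubes $R^*$ contain $x_0$. So (ii) yields $\sum_{R\in P(Q)}\ell(R)^{m+1}\le C\ell(Q)^{-\alpha}$, and therefore
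$$\int_\Omega|u-A|^p\rho^a\,dx\le C\sum_R\ell(R)^{-\lambda n}e_R\sum_{Q:\,R\in P(Q)}|Q|.$$
If $R\in P(Q)$ and $y\in R\cap\gamma_{x_Q}$, then by (i) both $|x_Q-y|$ and $\diam Q\le\rho(y)+|x_Q-y|$ are at most $C\ell(R)^\lambda$.
Hence the inner sum is at most $C\ell(R)^{\lambda n}$, and the right-hand side is at most $C\int_\Omega|\nabla u|^p\rho^b\,dx$.
Replacing $A$ by $u_{\Omega,a}$ costs a factor $2^p$.
\end{proof}

\subsection{$s$-John domains}

\begin{defn}
Let $s\ge1$. A bounded domain is \emph{$s$-John} if each of its points $x$ is joined to a fixed point $x_0$ by a curve $\gamma$,
parametrized by arclength from $x$, with $\rho(\gamma(t))\ge ct^s$.
\end{defn}

\begin{thm}\label{john}
Let $\Omega$ be $s$-John and let $n+a\ge s(n+b-1)-p+1$, with strict inequality if $a=0$ and $s>1$.
Then $(P_{p,a,b})$, \eqref{korn} and $(K_{p,a,b-p})$ hold.
\end{thm}

\begin{proof}
By Theorem \ref{main} it suffices to prove $(P_{p,a,b})$. Take $\lambda=1/s$ in Lemma \ref{chain}. Then (i) is clear, the curves have
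bounded length, and the hypothesis reads $sm\ge-1-\alpha$.

Let $a>0$. From $\rho(x)\le\rho(\gamma(t))+t$ we get $t+\rho(x)\le C\rho(\gamma(t))^{1/s}$. Thus
$\rho(\gamma(t))^m\le C(t+\rho(x))^{-1-\alpha}$, and (ii) follows by integration.
If $a=0$ and $sm>-1$, then (ii) follows from $\rho(\gamma(t))^m\le Ct^{\min\{sm,0\}}$.

There remains the case $a=0$, $s=1$, $b=p$. Here $(P_{p,0,p})$ is the improved Poincar\'e inequality on John domains, due to
Hurri-Syrj\"anen \cite{hs}.
\end{proof}

\subsection{Domains with a quasihyperbolic boundary condition}

\begin{defn}
Let $k(x,y)$ be the infimum of $\int_\gamma|dz|/\rho(z)$ over the curves in $\Omega$ from $x$ to $y$, and let $0<\beta\le1$.
A domain $\Omega\subsetneq\rn$ satisfies the \emph{$\beta$-quasihyperbolic boundary condition} if
$k(x,x_0)\le\frac1\beta\log\frac1{\rho(x)}+C$ for some $x_0\in\Omega$ and all $x\in\Omega$.
\end{defn}

\begin{thm}\label{qh}
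Let $\Omega$ satisfy this condition and let $\frac{2\beta}{1+\beta}(n+a)\ge n+b-p$, with strict inequality if $a=0$.
Then $(P_{p,a,b})$, \eqref{korn} and $(K_{p,a,b-p})$ hold.
\end{thm}

\begin{proof}
We apply Lemma \ref{chain} with $\lambda=\frac{2\beta}{1+\beta}$; the hypothesis reads $m+1\ge-\lambda\alpha$.
The infimum defining $k$ is attained \cite{go}. Let $\gamma:[0,T]\to\Omega$ be a minimizing curve from $x_0$ to $x$, parametrized by
quasihyperbolic length, and put $h:=\rho\circ\gamma$. Then
$$|\gamma'|=h,\qquad |h'|\le h,\qquad ce^{-\tau}\le h(\tau)\le Ce^{-\beta\tau}.$$
In particular the curves have bounded length, so $\Omega$ is bounded. For $0\le\sigma\le T-\tau$ these bounds give
$h(\tau+\sigma)\le h(\tau)e^\sigma$ and $h(\tau+\sigma)\le Ch(\tau)^\beta e^{-\beta\sigma}$. Hence
$$|x-\gamma(\tau)|\le C\int_{\rr}\min\{h(\tau)e^\sigma,\,h(\tau)^\beta e^{-\beta\sigma}\}\,d\sigma=Ch(\tau)^\lambda.$$
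This is (i), which is essentially the shadow estimate of \cite{jk13}.

The integral in (ii) equals $\int_0^Th^{m+1}\,d\tau$. If $a=0$, then $m+1>0$ and the integral is bounded.
If $a>0$, we use $h(\tau)\ge\rho(x)e^{\tau-T}\ge c\rho(x)^{1+1/\beta}e^\tau$ and $1+1/\beta=2/\lambda$ to obtain
$$\int_0^Th^{m+1}\,d\tau\le C\int_{\rr}\max\{e^{-\tau},\,\rho(x)^{2/\lambda}e^\tau\}^{-\lambda\alpha}\,d\tau=C\rho(x)^{-\alpha}.$$
So $(P_{p,a,b})$ holds, and Theorem \ref{main} gives the rest.
\end{proof}

\begin{rem}
Theorem \ref{qh} contains the inequality of \cite[Theorem 3.4]{jk}. For $a>0$ it also covers the case of equality, which is
conjectured in \cite[Remark 3.3]{jk}. We make no claim about equality when $a=0$.
\end{rem}

\section{An example}

In \cite[Theorem 3.2]{jk}, equality is allowed also when $a=0$ and $s>1$. The following example shows that this case cannot be added
to Theorem \ref{john}. It bends the corridors of a domain as in \cite[Example 4.1]{jk}, but arranges them in a tree.

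\medskip\noindent{\bf Example 4.1.}
Let $n=2$, $a=0$, $p-1<b<p$ and $s=\frac{p+1}{b+1}>1$, so that $n+a=s(n+b-1)-p+1$. We construct an $s$-John domain on which
$(K_{p,0,b-p})$ fails. By Theorem \ref{main}, $(P_{p,0,b})$ fails there too.

\emph{The domain.} Let $S_0=(0,1)\times(-1,0)$. On the middle half of its top side place disjoint closed squares $S_N$, $N\ge1$, with
sides $L=L_N\to0$. In each dyadic subsquare of $S_N$ of side $l=2^{-k}L$, $0\le k<N$, draw the letter H which joins its center to the
centers of its four children. This letter consists of two horizontal and four vertical edges of length $l/4$.
Add a vertical edge from the center of $S_N$ down to $S_0$. The result is a tree with $4^N$ leaves, each $2N+1$ edges away from the root,
and its edge lengths satisfy $\sum_e|e|^2\le NL^2$.

Replace each edge $e$ by a corridor, namely its open $|e|^s$-neighborhood. Around each leaf put a room, namely the open disc of radius $2^{-N}L/8$.
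Let $\Omega$ be the union of $S_0$ and all corridors and rooms, for all $N$. Since $s>1$, we can choose $L_N$ so small, given $N$, that two of these
pieces meet only near a common vertex or root, and the middle third of a corridor meets no other piece.

From a point of a corridor or a room, go straight to the nearest point of its edge or to its center; on this segment $\rho\ge t$.
Then follow the tree to the root. On an edge $e$ we have $\rho\ge|e|^s$, while the length traveled is at most $C|e|$.
Finally go straight to the center of $S_0$. At distance $\sigma$ from the root we have $\rho\ge\max\{(L/2)^s-\sigma,\sigma/4\}$ and $t\le CL+\sigma$.
Points of $S_0$ are joined to its center directly. Thus $\Omega$ is $s$-John.

\emph{The vector fields.} For an edge $e$ of length $l$, take positively oriented Cartesian coordinates $(\xi,\zeta)$ in which
$e=[0,l]\times\{0\}$ and $\xi$ increases away from the root. On $M_e:=[l/3,2l/3]\times(-l^s,l^s)$ put
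$$\bv_e:=(-\zeta g'(\xi),\,g(\xi)),\qquad g(\xi):=\tfrac3{2l}(\xi-l/3)^2.$$
Extend $\bv_e$ by zero to the component of $\Omega\setminus M_e$ containing $S_0$, and by the rigid motion $(-\zeta,\xi-l/2)$ to the other component.
Then $\bv_e$ is continuous, has bounded gradient, and satisfies $|\bv_e|\le CL$. Its strain vanishes off $M_e$.
On $M_e$ we have $|\ez(\bv_e)|=3|\zeta|/l\le3l^{s-1}$ and $\rho\ge l^s-|\zeta|$. Since $-1<b-p<0$,
$$\int_\Omega|\ez(\bv_e)|^p\rho^{b-p}\,dx\le Cl^{(s-1)p+1+s(b-p+1)}=Cl^2.$$

Let $\bv$ be the sum of the $\bv_e$ over the edges of the $N$th tree. It vanishes outside $S_N$, and at most $2N+1$ terms are nonzero at any point.
In the rooms of this tree, whose total area is $\pi L^2/64$, we have
$D\bv=(2N+1)\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Hence
$$\int_\Omega|D\bv|^p\,dx\ge cN^pL^2,\quad \int_\Omega|\ez(\bv)|^p\rho^{b-p}\,dx\le CNL^2,\quad \int_\Omega|\bv|^p\,dx\le CN^pL^{p+2}.$$
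So $(K_{p,0,b-p})$ would give $1\le C(N^{1-p}+L_N^p)$, which is false for large $N$.

\end{document}
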